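# The Cohomology of the Rigid Hull of a Tiling in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a spectral sequence converging to the integral Čech cohomology of the rigid hull of any tiling of $\mathbb R^d$ with finite local complexity under rigid motions. Its second page consists of pattern-equivariant (PE) homology groups with local coefficients. For $d=2$ this is the page found by Walton, and for $d=3$ we describe every differential. PE homology is shown to be Poincaré dual, integrally and up to codimension three, to the equivariant cohomology of the hull.

Away from finitely many primes the spectral sequence collapses, and the hull has the cohomology ring of a product with $SO(d)$. Tiles may appear in infinitely many orientations. Given $d$ and a field containing the traces of the rotations that relate patches, we determine exactly the primes at which this splitting can fail.

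## Introduction

How much of the topology of a space of tilings is lost on forgetting which way each tiling faces? A tiling $T$ of $\mathbb R^d$ with finite local complexity (FLC) under rigid motions has a *rigid hull* $\Omega^{\rm rot}$, and forgetting directions is the quotient map $\pi\colon\Omega^{\rm rot}\to\Omega^0=\Omega^{\rm rot}/SO(d)$. One would like to recover the cohomology of $\Omega^{\rm rot}$ from data on the tiling, and to know when it is simply that of $\Omega^0\times SO(d)$.

In the plane there is a good answer. Barge, Diamond, Hunton and Sadun [BDHS] gave a spectral sequence for certain substitution tilings, and a splitting over the real numbers. Walton [W1, Chapter 6], [W3] gave an integral spectral sequence for all planar FLC tilings, built from his PE homology groups [W2], and described its one differential by winding numbers. In higher dimensions, Hunton and Walton [HW] treat tilings with FLC under *translations*. They use the finite point group to obtain a rational splitting and to make integral calculations. That route is closed when tiles appear in infinitely many orientations, as they do in the tilings of Conway and Radin [CR]. In [W1, §7.2] Walton raises the problem of extending his spectral sequence beyond the plane, and suggests that the torsion in PE homology may be related to the quotient stack $[\Omega^{\rm rot}/SO(d)]$.

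We address both points in Section 2. Theorem 2.2 gives the spectral sequence in every dimension, assuming only FLC under rigid motions. Theorem 2.3 identifies PE homology with the integral cohomology of the stack in degrees up to three, a range which cannot be enlarged. Theorem 2.4 gives all of the differentials for $d=3$.

In Section 3 we ask when the differentials and extension problems disappear. The answer is arithmetic. Let $k\subset\mathbb R$ be a field containing the traces of the group generated by the rotations between patches. For a prime $p$, put $\delta=[k(\zeta_p):k]$, where $\zeta_p=e^{2\pi i/p}$. Theorem 3.2 gives a ring isomorphism
$$\check H^\bullet(\Omega^{\rm rot};\mathbb Z_{(p)})\cong\check H^\bullet(\Omega^0\times SO(d);\mathbb Z_{(p)})$$
whenever $\delta>d$. If no tiling of the hull has $p$-fold symmetry, it suffices that $\delta>d/2$ and $\delta\ne d$. Both conditions are sharp for every $d$, $k$ and $p$. In particular, every FLC tiling splits rationally, whilst a repetitive tiling can fail to split integrally even though $\pi$ has no exceptional fibres.

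The positive half of this theorem rests on a Galois argument of Grothendieck [G], developed by Eckmann and Mislin [EM], [M]. We bring it to bear on tilings through a variant of the fixed-orientation complexes of Ormes, Radin and Sadun [ORS].

## 1 Background

Throughout, $d\ge2$ and $N=\dim SO(d)$. We identify a rigid motion $f$ with the pair $(f(0),\bar f)\in\mathbb R^d\times SO(d)$. Coefficients are integral unless stated, and $R$ denotes a subring of $\mathbb Q$.

### 1.1 Tilings and Their Hulls

A *tiling* $T$ will be a locally finite triangulation of $\mathbb R^d$ by linear simplices. Its $d$-simplices, the *tiles*, carry labels. Its vertices are coloured by $0,\dots,d$, each tile having one vertex of each colour. Motions between patches must respect labels and colours. We always assume FLC: there are finitely many patches of any bounded diameter, up to rigid motion.

This loses no generality, since a Voronoi construction and a barycentric subdivision bring any FLC tiling into this form without changing its hulls [W2]. The colours orient every simplex, and a motion taking a simplex to itself fixes it pointwise.

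The hull $\Omega^{\rm rot}$ is the compact space of tilings whose finite patches are rigid motions of patches of $T$. Two tilings are close if they agree on a large ball after a small rigid motion. A rotation $A$ acts on the right by $T'\mapsto A^{-1}T'$.

Fix $r_0$ larger than the diameters of the tiles, and let $r\ge r_0$. For a simplex $c$, let $P_r(c)$ be the patch of tiles within distance $r$ of every vertex of $c$.

**Definition 1.1.** An *$r$-equivalence* from $c$ to $c'$ is a rigid motion $\phi$ with $\phi(c)=c'$ and $\phi(P_r(c))=P_r(c')$. We write $\Gamma_c=\Gamma_c^r$ for the group of $r$-equivalences from $c$ to itself, regarded as a subgroup of $SO(d)$.

An $r$-equivalence from $c$ is also an $r$-equivalence from every simplex $b\supset c$, and it remains an equivalence when $r$ is decreased. The group $\Gamma_c$ freely permutes the tiles containing $c$, so it is finite. It is trivial if $\dim c\ge d-1$.

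Following [W1], a (possibly infinite) simplicial chain is *PE* if its coefficients are invariant under $r$-equivalences for some $r$. It is a *modified* PE chain if, for some such $r$, the coefficient of each $c$ is divisible by $|\Gamma_c^r|$. The resulting homology groups are denoted $H^{\mathcal T_0}_\bullet$ and $H^{\hat{\mathcal T}_0}_\bullet$.

### 1.2 Approximants

Let $D(c)$ be the dual cell of a $(d-j)$-simplex $c$, with the dual orientation. It is a cone on the barycentre of $c$, and is $\Gamma_c$-equivariantly homeomorphic to the unit $j$-disc normal to $c$. In particular $\Gamma_c$ preserves its orientation.

Write $f\sim_r\phi\circ f$ whenever $f(0)$ lies in the interior of $D(c)$ and $\phi$ is an $r$-equivalence from $c$. Set
$$X_r=(\mathbb R^d\times SO(d))/\!\sim_r,\qquad K_r=X_r/SO(d).$$
A superscript $j$ will denote the part of such a space lying over the dual $j$-skeleton. The following is a form of the usual inverse limit description of a tiling space.

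**Lemma 1.2.** *Each $X_r$ is a connected finite $SO(d)$-CW complex. We have $\Omega^{\rm rot}\cong\varprojlim X_r$ equivariantly, and $\Omega^0\cong\varprojlim K_r$.*

*Proof.* An open simplex $\tau$ of the barycentric subdivision lies in the interior of one dual cell $D(c)$. Its faces lie in the dual cells of simplices $b\supset c$. So the identifications of the cells $\tau\times SO(d)$ extend to their faces, and by FLC they leave finitely many cells.

There is a constant $C$ such that $f\sim_r g$ holds if $f^{-1}T$ and $g^{-1}T$ agree to radius $r+C$, and only if they agree to radius $r-C$. Send a tiling which agrees with $f^{-1}T$ to radius $r+C$ to the class of $f$. This defines compatible, continuous, equivariant surjections $\Omega^{\rm rot}\to X_r$ which together separate points. Both homeomorphisms follow by compactness. ∎

**Lemma 1.3.** *Let $C\subset SO(d)$ be closed. If no element of $C$ fixes a point of $\Omega^{\rm rot}$, then for large $r$ no $\Gamma_c^r$ meets $C$.*

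*Proof.* Otherwise the compact sets $\{(y,g)\in X_r\times C: yg=y\}$ are all non-empty, and so is their inverse limit. ∎

Say that *$R$ inverts the symmetries of $T$* if the order of every rotation fixing a point of $\Omega^{\rm rot}$ is a unit in $R$. In that case every $|\Gamma_c^r|$ is a unit for large $r$. Indeed, only finitely many primes $p$ divide the numbers $|\Gamma_c^{r_0}|$, and Lemma 1.3 applies to the set of elements of order $p$.

Finally, let $B_r=X_r\times_{SO(d)}ESO(d)$. The cohomology of the stack $[\Omega^{\rm rot}/SO(d)]$ is the equivariant Čech cohomology
$$\check H^\bullet_{SO(d)}(\Omega^{\rm rot})=\varinjlim H^\bullet(B_r).$$
The total space of the principal bundle $X_r\times ESO(d)\to B_r$ is homotopy equivalent to $X_r$. We call the characteristic classes of this bundle, taken in the limit, the *characteristic classes of $T$*.

### 1.3 Topological Background

Write $\mathfrak p_i$ for the Pontryagin classes and $e$ for the Euler class. We shall use two classical results.

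**Theorem 1.4** (Borel [B]). *Let $\frac12\in R$. The ring $H^\bullet(BSO(d);R)$ is polynomial on $\mathfrak p_1,\dots,\mathfrak p_m$ if $d=2m+1$, and on $\mathfrak p_1,\dots,\mathfrak p_{m-1},e$ if $d=2m$. The ring $H^\bullet(SO(d);R)$ is exterior on the cohomology suspensions of these generators.*

**Theorem 1.5** (Grothendieck [G]; see also [M]). *Let $\rho\colon G\to GL_n(\mathbb C)$ be a representation of a discrete group. Let $\sigma$ be a field automorphism of $\mathbb C$ which raises the $\ell$-th roots of unity to the power $a$. Then $c_i(\sigma\rho)=a^ic_i(\rho)$ in $H^{2i}(BG;\mathbb Z/\ell)$.*

## 2 A Spectral Sequence for the Rigid Hull

### 2.1 PE Homology with Local Coefficients

Let $W$ be either $SO(d)$ or $ESO(d)$, with its free left action, and put $M_c=\Gamma_c^r\backslash W$. An $r$-equivalence $\phi$ from $c$ to $c'$ induces a homeomorphism $M_c\to M_{c'}$ by $w\mapsto\bar\phi w$.

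**Definition 2.1.** A *PE $i$-chain of radius $r$ with coefficients in $\mathcal H^q_W$* is a family of classes $\alpha_c\in H^q(M_c)$, indexed by the $i$-simplices and invariant under $r$-equivalences. Its boundary is
$$(\partial\alpha)_c=\sum_b\,[b:c]\ \mathrm{tr}\,\mathrm{res}\,\alpha_b .$$
Here $b$ runs over representatives of the $\Gamma_c$-orbits of $i$-simplices containing the $(i-1)$-simplex $c$, and $[b:c]$ is the incidence number. The map $\mathrm{res}$ is pullback to $(\Gamma_b\cap\Gamma_c)\backslash W$, and $\mathrm{tr}$ is the transfer from there to $M_c$.

That $\partial^2=0$, and that $\partial$ commutes with the pullbacks which increase $r$, will follow from the proof below. We denote the homology of the direct limit over $r$ by $H_i(T;\mathcal H^q_W)$, and omit $W$ when $W=SO(d)$.

### 2.2 The Spectral Sequence

**Theorem 2.2.** *For every FLC tiling of $\mathbb R^d$ there are spectral sequences*
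$$E_2^{j,q}=H_{d-j}(T;\mathcal H^q)\ \Rightarrow\ \check H^{j+q}(\Omega^{\rm rot}),\tag{2.1}$$
$$E_2^{j,q}=H_{d-j}(T;\mathcal H^q_{ESO(d)})\ \Rightarrow\ \check H^{j+q}_{SO(d)}(\Omega^{\rm rot}).\tag{2.2}$$
*In both, the row $q=0$ is $H^{\mathcal T_0}_{d-j}$. In (2.1) the top row $q=N$ is $H^{\hat{\mathcal T}_0}_{d-j}$, which for $d\le3$ is $\check H^j(\Omega^0)$.*

*Proof.* Filter $X_r\times_{SO(d)}W$ by the dual skeleta. Stage $j$ is obtained from stage $j-1$ by attaching
$$U_c=\Gamma_c\backslash(D(c)\times W)\quad\text{along}\quad\partial U_c=\Gamma_c\backslash(\partial D(c)\times W),$$
for one $c$ in each $r$-equivalence class of $(d-j)$-simplices. Each $U_c$ is an oriented $j$-disc bundle over $M_c$. The Thom isomorphism therefore gives $E_1^{j,q}=\bigoplus_{[c]}H^q(M_c)$, which is the group of PE $(d-j)$-chains of radius $r$.

We compute the component of $d_1\alpha$ at $c$. Let $S'$ be the dual $(j-2)$-skeleton of $S=\partial D(c)$. The stabiliser in $\Gamma_c$ of a simplex $b\supset c$ is $\Gamma_b\cap\Gamma_c$. So pulling $\alpha$ back along the attaching map gives the classes $\mathrm{res}\,\alpha_b$, which together form an element of
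$$H^q\big(M_c;H^{j-1}(S,S')\big)=\bigoplus_b H^q\big(M_c;\mathbb Z[\Gamma_c/\Gamma_b\cap\Gamma_c]\big).$$
The connecting map to $H^q(M_c;H^j(D(c),S))$ is induced by the cellular coboundary of the fibre. Up to a sign depending only on the bidegree, this coboundary is $(n_b)\mapsto\sum[b:c]n_b$. Summing coefficients over an orbit induces the transfer. Hence $d_1=\pm\partial$.

The maps between approximants preserve the filtrations and Thom classes, so they act on $E_1$ by pullback. Direct limits are exact and the filtrations have length $d$. Lemma 1.2 now gives (2.1) and (2.2).

For $q=0$ the transfer multiplies by the size of the orbit of $b$, so $\partial$ is the simplicial boundary on PE chains. For $W=SO(d)$ and $q=N$, pullback to $SO(d)$ identifies $H^N(M_c)$ with $|\Gamma_c|\mathbb Z\subset\mathbb Z$. Under this identification the transfer again multiplies by the size of the orbit, and we obtain the modified PE complex.

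Suppose finally that $d\le3$. For $j=2,3$ the quotient of $\partial D(c)$ by the rotation group $\Gamma_c$ is a sphere, and the quotient map has degree $|\Gamma_c|$. For $j\le1$ the group is trivial. So the discs $\Gamma_c\backslash D(c)$ make $K_r$ a CW complex. Its cellular cochains pull back isomorphically to the modified PE chains of radius $r$, regarded as cochains on the dual cells. ∎

For $d=2$, replacing $(j,q)$ by $(2-j,1-q)$ turns (2.1) into the page of [W1, Chapter 6]. For $d=3$ we have $M_c=\tilde\Gamma_c\backslash S^3$, where $\tilde\Gamma_c\subset SU(2)$ is the preimage of $\Gamma_c$. Thus $H^1(M_c)=0$, and $H^2(M_c)\cong H_1(M_c)$ is the abelianisation of $\tilde\Gamma_c$. The $E_2$ page is
$$\begin{array}{c|cccc}
3&\mathbb Z&\check H^1(\Omega^0)&\check H^2(\Omega^0)&\check H^3(\Omega^0)\\
2&\mathbb Z/2&H_2(T;\mathcal H^2)&H_1(T;\mathcal H^2)&H_0(T;\mathcal H^2)\\
1&0&0&0&0\\
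0&\mathbb Z&H_2^{\mathcal T_0}&H_1^{\mathcal T_0}&H_0^{\mathcal T_0}\\ \hline
&0&1&2&3
\end{array}$$
and the only possible differentials are $d_2^{0,3}$, $d_2^{1,3}$ and $d_3^{0,2}$.

### 2.3 Poincaré Duality for the Stacky Tiling Space

Integral duality between $H^{\mathcal T_0}_\bullet$ and $\check H^\bullet(\Omega^0)$ fails already in the plane [W1]. Replacing $\Omega^0$ by the stack repairs it in all degrees $0\le j\le d$ when $d\le3$.

**Theorem 2.3.** *In any dimension $d$, the edge map $H^{\mathcal T_0}_{d-j}\to\check H^j_{SO(d)}(\Omega^{\rm rot})$ of (2.2) is an isomorphism for $j\le3$ and is injective for $j=4$. It is surjective for $j=4$ if and only if no tiling of the hull is fixed by a rotation whose axis has codimension two.*

*Proof.* Here $H^q(M_c)$ is the group cohomology $H^q(\Gamma_c;\mathbb Z)$. It vanishes for $q=1$, and for all $q>0$ when $c$ has codimension at most one. So the only entry of total degree at most four off the bottom row that can be non-zero is $E^{2,2}$. This proves the first assertion. If there is no rotation as described, then $E^{2,2}=0$ by Lemma 1.3, applied to the rotations with codimension two axis of each of the finitely many relevant orders.

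Conversely, suppose that such a rotation $g$ fixes $T'\in\Omega^{\rm rot}$. Its axis is a union of simplices of $T'$. Translating along the axis, we may assume that the origin is the barycentre of a $(d-2)$-simplex. The orbit of $T'$ then gives compatible maps $B\langle g\rangle\to B_r^2$, under which $\mathfrak p_1$ pulls back to a generator of $H^4(B\langle g\rangle)\neq0$. A degree four class in the image of the edge map vanishes on $B_r^3$ for large $r$. So $\mathfrak p_1$ is not in the image. ∎

### 2.4 The Differentials

The map $X_r^1\to K_r^1$ is a principal $SO(d)$-bundle over a graph, so it has a section. This is a field of frames $s(x)\in SO(d)$ on the dual $1$-skeleton, with $s(\phi x)=\bar\phi s(x)$ for $r$-equivalences $\phi$. Extend $s$ radially over each dual $2$-cell with its centre removed. Identifying $H^{N-1}(M_c)$ with $H_1(M_c)$ by Poincaré duality, we define three PE chains.

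* For a $(d-2)$-simplex $c$, let $\theta_c\in H_1(M_c)$ be the class of the loop $s\colon\Gamma_c\backslash\partial D(c)\to M_c$. When $d=2$ these are winding numbers of the kind used by Walton.

* Let $d=3$ and $x\in\check H^1(\Omega^0)$. Represent $x$ by a piecewise linear map $\eta\colon K_r\to\mathbb R/\mathbb Z$. We may take $\eta$ to vanish on the set $A$ consisting of $K_r^0$ and a small disc about the centre of each $2$-cell. Fix a regular value $t\neq0$. For a vertex $v$, let $\gamma_v$ be the oriented level curve $\eta=t$ on the sphere $\Gamma_v\backslash\partial D(v)$. Put $\theta(x)_v=[s(\gamma_v)]\in H_1(M_v)$.

* On a tile with vertices $v_i$ of colour $i$ and barycentric coordinates $\lambda_i$, take the classical vector field $\xi=\sum_{i<l}\lambda_i\lambda_l(v_l-v_i)$. These fields agree on common faces. They vanish only at vertices, since the derivative of $\sum i\lambda_i$ along $\xi$ is positive elsewhere. Let $\chi_v$ be the index of $\xi$ at $v$.

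**Theorem 2.4.** *Up to sign, the following hold in (2.1).*

1. *For every $d$, the map $d_2$ sends the generator of $E_2^{0,N}=\mathbb Z$ to $[\theta]$.*
2. *For $d=3$, we have $d_2^{1,3}(x)=[\theta(x)]$.*
3. *For $d=3$, the map $d_3$ sends the generator of $E_3^{0,2}=\mathbb Z/2$ to $[\chi]$.*

*Moreover, for every $d$ the edge map of (2.2) sends $[\chi]$ to the Euler class of $T$, up to sign.*

*Proof.* Let $O$ be $X_r^2$ with the fibres over the centres of the $2$-cells removed. The formula $\mu(y,g)=s(y)^{-1}g$ defines a map $\mu\colon O\to SO(d)$ which trivialises $O$ over its image in $K_r$. Let $\omega$ generate $H^N(SO(d))$.

Each $U_c$ is a compact oriented manifold. Under Lefschetz duality, the coboundary $H^\bullet(\partial U_c)\to H^{\bullet+1}(U_c,\partial U_c)$, followed by the inverse Thom isomorphism, becomes the map on homology induced by the projection $\partial U_c\to M_c$.

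For (1), the class $\mu^*\omega\in H^N(X_r^1)$ extends the generator, so its coboundary in $H^{N+1}(X_r^2,X_r^1)$ represents $d_2$ of the generator. On $\partial U_c$ the class $\mu^*\omega$ is dual to the circle $\mu^{-1}(1)$. This circle projects to $\theta_c$.

For (2), the map $\eta$ defines a class $\tilde x\in H^1(K_r^2,A)$. By excision of the removed fibres, the product $\pi^*\tilde x\smile\mu^*\omega$ is defined in $H^4(X_r^2,\pi^{-1}A)$, and hence gives a class in $H^4(X_r^2,X_r^0)$. Its restriction to $(X_r^1,X_r^0)$ represents $x\in E_2^{1,3}$. So its coboundary in $H^5(X_r^3,X_r^2)$ represents $d_2x$. On $\partial U_v$ the product is dual to the curve $\{\eta=t,\ \mu=1\}$, which projects to $s(\gamma_v)$.

Next, the function $(y,g)\mapsto g^{-1}\xi(y)$ descends to an equivariant map $X_r\to\mathbb R^d$. This is a section of the associated vector bundle over $B_r$, and it has no zeros on $B_r^{d-1}$. Its relative Euler class lies in $H^d(B_r,B_r^{d-1})=E_1^{d,0}$. Restricting to a fibre $D(v)$ of $U_v$ shows that its coefficient at $v$ is $\chi_v$. This proves the final assertion.

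For (3), the image of $d_3^{0,2}$ is the kernel of the edge map $H_0^{\mathcal T_0}\to\check H^3(\Omega^{\rm rot})$. The inclusion of an orbit in $ESO(3)$ maps (2.2) to (2.1), by the identity on the bottom row. So Theorem 2.3 identifies this kernel with that of $\check H^3_{SO(3)}(\Omega^{\rm rot})\to\check H^3(\Omega^{\rm rot})$. Since $H^1(SO(3))=0$, the Serre spectral sequence shows that the latter kernel is the image of $H^2(SO(3))$ under transgression. In the universal bundle this image is $H^3(BSO(3))=\{0,e\}$. Hence the kernel is generated by $[\chi]$. ∎

## 3 Splitting the Cohomology of the Rigid Hull

Let $\iota\colon SO(d)\to\Omega^{\rm rot}$ be an orbit map. As each $X_r$ is path connected, $\iota^*$ does not depend on the orbit.

**Definition 3.1.** The tiling $T$ *splits over $R$* if there is an isomorphism of graded rings
$$\check H^\bullet(\Omega^0\times SO(d);R)\cong\check H^\bullet(\Omega^{\rm rot};R)$$
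under which pullback from $\Omega^0$ corresponds to $\pi^*$, and restriction to $SO(d)$ corresponds to $\iota^*$.

Let $G_r\subset SO(d)$ be the group generated by the rotation parts of all $r$-equivalences. We say that $T$ *has traces in* a field $k\subset\mathbb R$ if, for some $r$, every element of $G_r$ has trace in $k$.

For example, this holds if the vertices of $T$ lie in $k^d$. The group $G_r$ is allowed to be dense in $SO(d)$.

**Theorem 3.2.** *Let $k\subset\mathbb R$ be a field, $p$ a prime and $\delta=[k(\zeta_p):k]$. Consider the FLC tilings of $\mathbb R^d$ with traces in $k$.*

1. *All of them split over $\mathbb Z_{(p)}$ if and only if $\delta>d$.*
2. *All of those whose hulls contain no tiling fixed by a rotation of order $p$ split over $\mathbb Z_{(p)}$ if and only if $\delta>d/2$ and $\delta\ne d$.*

*In the positive cases (2.1) collapses at $E_2$ over $\mathbb Z_{(p)}$. In the negative cases there are repetitive counterexamples with FLC under translations. Those for (2) may be chosen so that $SO(d)$ acts freely on the hull.*

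The proof occupies the next three subsections.

### 3.1 A Criterion for Splitting

**Proposition 3.3.** *If $T$ splits over $R$, then $R$ inverts the symmetries of $T$ and all characteristic classes of $T$ of positive degree vanish over $R$. If $\frac12\in R$ the converse holds, and then (2.1) collapses at $E_2$ over $R$.*

*Proof.* We take coefficients in $R$ and begin with a local calculation. Suppose that every $|\Gamma_c^r|$ is a unit. By transfer:

* the cohomology of $\Gamma_c\backslash(D(c),\partial D(c))$ is a single copy of $R$, whose generator pulls back to a unit multiple of the Thom class of $U_c$;
* for $W=ESO(d)$, the space $M_c$ is acyclic;
* for $W=SO(d)$, the map $H^\bullet(M_c)\to H^\bullet(SO(d))$ is an isomorphism, since left translations are homotopic to the identity.

Comparing $E_1$ pages, the first two facts give
$$H^\bullet(K_r;R)\cong H^\bullet(B_r;R).\tag{3.1}$$

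Suppose that $T$ splits, so that $\iota^*$ is surjective and $\pi^*$ is injective. If a rotation of order $n$ fixes a tiling, the orbit map of that tiling factors through an $n$-fold covering of closed oriented $N$-manifolds. The image of $\iota^*$ in degree $N$ then lies in $nR$, so $n$ is a unit. Thus (3.1) holds for large $r$, and identifies $\pi^*$ with pullback to the total space of the principal bundle. This pullback kills the characteristic classes of positive degree, so they vanish.

For the converse, choose $r$ so that every $|\Gamma_c^r|$ is a unit and the polynomial generators of Theorem 1.4 vanish in $H^\bullet(B_r)$. Using mapping cylinders, regard each generator as a class of the pair $(BSO(d),ESO(d))$, and pull it back to $(B_r,X_r\times ESO(d))$. It vanishes on $B_r$, so it is the coboundary of a class $y_i\in H^\bullet(X_r)$. By naturality, $y_i$ restricts on a fibre to the suspension of the generator. The $y_i$ have odd degree and $2$ is a unit, so they anticommute and square to zero. We obtain a ring homomorphism
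$$H^\bullet(K_r)\otimes H^\bullet(SO(d))\to H^\bullet(X_r).\tag{3.2}$$

Choose a cocycle $y_I$ for each square-free monomial in the $y_i$. Then (3.2) is induced by the cochain map $(a_I)\mapsto\sum\pi^*a_I\smile y_I$, defined on a sum of shifted copies of $C^\bullet(K_r)$. This map preserves the filtrations by dual skeleta. By the third fact above, the $y_I$ restrict to a basis of $H^\bullet(U_c)\cong H^\bullet(M_c)$. By the first, the map is then an isomorphism on $E_1$.

Hence (3.2) is an isomorphism, and the spectral sequence of $X_r$ is a direct sum of shifted copies of that of $K_r$. The latter has a single row, so it collapses at $E_2$. The pullbacks of the $y_i$ serve for all larger $r$. Passing to the limit and applying the Künneth theorem completes the proof. ∎

### 3.2 Vanishing of the Characteristic Classes

**Lemma 3.4.** *The classifying map $B_r\to BSO(d)$ factors up to homotopy through $BG_r$, where $G_r$ has the discrete topology.*

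*Proof.* Let $Y=(\mathbb R^d\times G_r)/\!\sim_r$. As in Lemma 1.2 this is a CW complex, whose cells $G_r$ permutes with finite stabilisers. We have $X_r=Y\times_{G_r}SO(d)$, and so $B_r=Y\times_{G_r}ESO(d)$. The stabilisers act freely on $ESO(d)$, so $Y\times ESO(d)\to B_r$ is a principal $G_r$-covering. The equivariant map $Y\times ESO(d)\to X_r\times ESO(d)$ is then a reduction of the structure group to $G_r$. ∎

**Proposition 3.5.** *Suppose that $T$ has traces in $k$, that no tiling of the hull is fixed by a rotation of order $p$, and that $\delta>d/2$ and $\delta\neq d$. Then $T$ splits over $\mathbb Z_{(p)}$, and (2.1) collapses at $E_2$ over this ring.*

*Proof.* Since $p-1\ge\delta>d/2\ge1$, the prime $p$ is odd. Choose $r$ so that $G=G_r$ has traces in $k$ and every $|\Gamma_c^r|$ is prime to $p$. By Proposition 3.3, it suffices to show that the generators of Theorem 1.4 vanish in $H^\bullet(B_r;\mathbb Z_{(p)})$.

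Those of degree greater than $d$ vanish by (3.1). For the others, note that each $H^j(B_r;\mathbb Z)$ is finitely generated, as the $E_1$ page shows. So an integral class which vanishes modulo every $p^n$ also vanishes over $\mathbb Z_{(p)}$. By Lemma 3.4, we need only prove vanishing in $H^\bullet(BG;\mathbb Z/p^n)$ for each $n$.

Extend a generator of the cyclic group $\mathrm{Gal}(k(\zeta_p)/k)$ to an automorphism $\sigma$ of $\mathbb C$. It raises the $p^n$-th roots of unity to some power $a$, and $a$ has order $\delta$ modulo $p$. Thus $a^i-1$ is a unit modulo $p^n$ unless $\delta$ divides $i$. Let $\rho\colon G\to SO_d(\mathbb C)$ be the inclusion. It is unitary, so both $\rho$ and $\sigma\rho$ are semisimple. They have the same character, and so are isomorphic.

*Pontryagin classes.* Theorem 1.5 gives $(a^{2i}-1)c_{2i}(\rho)=0$. If $4i\le d$ then $0<2i<\delta$, so $\mathfrak p_i=\pm c_{2i}(\rho)=0$.

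*The Euler class.* Let $d=2m$, and let $\lambda_\pm$ be the representations of $SO_d(\mathbb C)$ on the two eigenspaces of the Hodge star on $\Lambda^m\mathbb C^d$. On the maximal torus their characters differ by $\pm\prod_{i=1}^m(t_i-t_i^{-1})$; see [BtD, Chapter VI]. Let $s_m$ be the $m$-th power sum of the Chern roots, which is an integral polynomial of weight $m$ in the Chern classes. Restricting to the torus, we find that
$$u:=s_m(\lambda_+)-s_m(\lambda_-)=\pm2^m\,m!\,e\quad\text{in }H^d(BSO(d);\mathbb Z[\tfrac12]).$$

Write $\sigma\rho=h\rho h^{-1}$. Both representations are orthogonal, so $h^{\mathsf T}h$ commutes with $\rho$. Let $b$ be a square root of $h^{\mathsf T}h$ which is a polynomial in it. Replacing $h$ by $hb^{-1}$, we may assume that $h\in O_d(\mathbb C)$. Now $h$ commutes with the Hodge star up to sign, and $\sigma$ commutes with it because its matrix is rational. So each permutes the two eigenspaces. It follows that the $\sigma$-conjugates of $\lambda_+\rho$ and $\lambda_-\rho$ are isomorphic to these same two representations, in some order.

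Theorem 1.5 now gives $a^mu=\pm u$ in $H^d(BG;\mathbb Z/p^n)$, and so $(a^d-1)u=0$. Our hypotheses imply that $\delta$ does not divide $d$, so $u=0$. As $p$ is odd and $p>m$, we conclude that $e=0$. ∎

This is the positive half of Theorem 3.2(2), and it implies the positive half of (1). Indeed, a rotation of order $p$ fixing a tiling of the hull is conjugate to an element of some $\Gamma_c^r\subset G_r$. By Newton's identities its characteristic polynomial has coefficients in $k$. A primitive $p$-th root of unity is a root of this polynomial, so $\delta\le d$.

**Corollary 3.6.** *Every FLC tiling of $\mathbb R^d$ has traces in a finitely generated field $k$. It splits over $\mathbb Z[1/M]$, where $M$ is the product of the finitely many primes with $[k(\zeta_p):k]\le d$. In particular, there is always a ring isomorphism*
$$\check H^\bullet(\Omega^{\rm rot};\mathbb Q)\cong\check H^\bullet(\Omega^0;\mathbb Q)\otimes H^\bullet(SO(d);\mathbb Q).$$

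*Proof.* Choose prototiles, and let $g_t$ be the unique rigid motion taking a prototile to the tile $t$. By FLC, the motions $g_t^{-1}g_{t'}$ for adjacent tiles $t,t'$ are finite in number. So all of the $g_t$ lie in one finitely generated group. This group contains every $r$-equivalence $\phi$, since $\phi=g_{\phi(t)}g_t^{-1}$ for any tile $t$ of its patch. Let $k$ be generated by the matrix entries of the generators.

The algebraic numbers in $k$ form a number field, of degree $n$ say. Then $[k(\zeta_p):k]\ge(p-1)/n$, so every prime dividing $M$ is at most $nd+1$. Note that $M$ is even. The conditions of Proposition 3.3 hold over $\mathbb Z_{(p)}$ for every $p\nmid M$, and hence over $\mathbb Z[1/M]$. ∎

### 3.3 Examples

It remains to show that the conditions of Theorem 3.2 are necessary. We begin with a symmetric projection tiling; compare the constructions of Pleasants [P]. Repetitivity is meant with respect to translations.

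**Lemma 3.7.** *Let $G\subset SO(d)$ be finite. There is a repetitive tiling $T_0$, with FLC under translations, whose group of rigid symmetries is $G$ and whose $r$-equivalences all have rotation part in $G$.*

*Proof.* Let $L=\mathbb Z[G]^{2d}$, with its standard inner product. Choose an equivariant embedding $u\colon\mathbb R^d\to\mathbb R[G]^d$, and identify $\mathbb R^d$ with $V=\{(u(x),\sqrt2\,u(x))\}\subset L\otimes\mathbb R$. Then $V\cap L=0$. Write $l=l^\parallel+l^\perp$ for the orthogonal decomposition along $V$. Choose $0<\kappa<1/3$ which is not of the form $|l^\perp|$, and put
$$\Lambda=\{l^\parallel: l\in L,\ |l^\perp|<\kappa\}.$$

The set $\Lambda$ is $G$-invariant, and it has FLC under translations because $\Lambda-\Lambda$ is locally finite. For every $\varepsilon>0$ the set $\{l^\parallel:|l^\perp|<\varepsilon\}$ is relatively dense, since $V$ acts isometrically on the torus $(L\otimes\mathbb R)/L$. By our choice of $\kappa$, when $\varepsilon$ is small the translates of $\Lambda$ by these vectors agree with $\Lambda$ on any prescribed ball. So $\Lambda$ is a repetitive Delone set.

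Suppose that $\Lambda+x=\Lambda$, and write $nx=l_n^\parallel$ with $|l_n^\perp|<\kappa$. Then $l_{n+1}-l_n-l_1$ is a lattice vector of length less than one, so $l_n=nl_1$. This forces $l_1^\perp=0$, and hence $x=0$.

Let $T_0$ be the barycentric subdivision of the Delaunay tiling of $\Lambda$, with vertices coloured by dimension. Label each coloured tile by its class under $\mathbb R^d\rtimes G$. A rigid motion between two tiles is determined by the colours, so it lies in $\mathbb R^d\rtimes G$. The vertices of colour $0$ form $\Lambda$, so no non-zero translation preserves $T_0$. The lemma follows. ∎

We now destroy the symmetry whilst keeping its characteristic classes. The inductive filling of holes used below is borrowed from the theory of Toeplitz sequences (see [Wi]), and the last step is the standard cohomological argument for theorems of Borsuk–Ulam type.

**Proposition 3.8.** *Let $G\subset SO(d)$ be finite. There is a repetitive tiling $T$, with FLC under translations and with $G_r\subset G$, such that:*

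1. *$SO(d)$ acts freely on $\Omega^{\rm rot}$;*
2. *for $j\le d$, every class of $H^j(BSO(d);R)$ with non-zero restriction to $BG$ gives a non-zero characteristic class of $T$.*

*Proof.* A *marking* $a$ of $T_0$ assigns to each vertex $v$ an element $a(v)$ of the set $A_v$ of tiles containing $v$. It defines a tiling $T_a$, by adding to the label of each tile the colours of the vertices which select it. This tiling has FLC under translations, and $G_r\subset G$. A rotation fixing a tiling of its hull fixes the vertices of the simplex carrying the origin. It therefore preserves a tile, and so is trivial. Thus (1) holds for every marking.

*Step 1: repetitivity.* Call a partially defined marking PE if, for some $r$, its domain and values are invariant under the $r$-equivalences of $T_0$. We build PE partial markings $a_1\subset a_2\subset\cdots$, starting with $a_1$ empty.

Given $a_n$, consider the patches of diameter at most $n$ of all the tilings $T_a$ with $a\supset a_n$. They form finitely many translation classes. Realise these by patches $P_1,\dots,P_m$ of $T_0$, each with a marking of its vertices that is compatible with $a_n$. Since $T_0$ is repetitive and $a_n$ is PE, each marked patch has a relatively dense set of translates with the same property. Choose them successively, far from the origin and from the fixed subspaces of the non-trivial elements of $G$, so that the patches $gP_i$ ($g\in G$, $1\le i\le m$) are pairwise disjoint. Let $F$ be the set of vertices of the $P_i$, and let $\alpha$ be its marking.

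The $r$-equivalences between two given vertices form finite sets which decrease with $r$. Their intersection consists of symmetries of $T_0$, that is, of elements of $G$. So for large $r$ the only $r$-equivalence between points of $F$ is the identity. Take such an $r$ for which $a_n$ is also invariant. Extend $a_n$ by setting
$$a_{n+1}(\phi v)=\phi(\alpha(v))$$
for each $v\in F$ and each $r$-equivalence $\phi$ from $v$. This is well defined, agrees with $a_n$ where both are defined, and is PE.

Let $S$ be the set of vertices which are never marked, and let $\mathcal A=\prod_{v\in S}A_v$ be the set of markings extending every $a_n$. Both are $G$-invariant. By construction, for $a,a'\in\mathcal A$ every patch of $T_a$ occurs relatively densely in $T_{a'}$. So these tilings are repetitive and share one hull. Let $T$ be any of them.

*Step 2: a space with little homology.* Fix $r$, and let $X_r$ be the approximant of $T$. Let $Q$ be a bounded, open, convex, $G$-invariant polytope containing a large ball about the origin. Define $Z=(\mathbb R^d\times\mathcal A)/\!\sim$, where $(x,a)\sim(x,a')$ if $a(v)=a'(v)$ for every $v$ with $x\in v+Q$. We give $\mathcal A$ the discrete topology. The group $G$ acts diagonally on $Z$. We claim that $\tilde H_i(Z)=0$ for $i<d$.

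Take a locally finite triangulation of $\mathbb R^d$ in which each $v+Q$ is a union of open simplices. Then $Z$ is a CW complex, with chain complex
$$\bigoplus_\tau\ \mathbb Z\tau\otimes\bigotimes_{v\in S,\ \tau\subset v+Q}\mathbb Z[A_v].$$
On passing to a face of $\tau$, the boundary applies the augmentation to each factor which is dropped. Choose an element of each $A_v$, and so write $\mathbb Z[A_v]=\mathbb Z\oplus I_v$, with $I_v$ the kernel of the augmentation. The complex then splits as a direct sum, over finite subsets $J\subset S$, of the complexes
$$C_\bullet(\mathbb R^d,\mathbb R^d\setminus Q_J)\otimes\bigotimes_{v\in J}I_v,\qquad Q_J=\bigcap_{v\in J}(v+Q).$$
For $J=\emptyset$ this is $C_\bullet(\mathbb R^d)$. Otherwise $Q_J$ is either empty or bounded, open and convex, so the summand has homology only in degree $d$. This proves the claim.

*Step 3: the characteristic classes survive.* For $f=(x,A)$ and $a\in\mathcal A$, consider the image of the tiling $f^{-1}T_a$ in $X_r$. If $Q$ is large enough, it depends only on $A$ and on the class of $(x,a)$ in $Z$. It is unchanged on replacing $(x,a,A)$ by $(gx,ga,gA)$ with $g\in G$. So we have an $SO(d)$-equivariant map $G\backslash(Z\times SO(d))\to X_r$, and hence a commutative square
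$$\begin{array}{ccc}
G\backslash(Z\times ESO(d))&\longrightarrow&B_r\\
\downarrow&&\downarrow\\
BG&\longrightarrow&BSO(d).
\end{array}$$
The left-hand map is a bundle with fibre $Z$. By Step 2 and the Serre spectral sequence, it is injective on cohomology in degrees $j\le d$. A class as in (2) is therefore non-zero in $H^j(B_r;R)$. This holds for every $r$, so the class is non-zero in the limit. ∎

*Completion of the proof of Theorem 3.2.* Suppose that $\delta\le d$. We choose a non-trivial $p$-group $G\subset SO(d)$ with traces in $k$.

If $p$ is odd, let $H=\mathrm{Gal}(k(\zeta_p)/k)\subset(\mathbb Z/p)^\times$. It contains $-1$, because $k$ is real. Let $G\cong\mathbb Z/p$ be generated by the rotation through the angles $2\pi a/p$, $a\in H/\{\pm1\}$, in $\delta/2$ orthogonal planes. Its traces are $H$-invariant, so they lie in $k$. In $H^\bullet(BG)=\mathbb Z[x]/(px)$, the complexified representation has total Chern class
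$$\prod_{a\in H}(1+ax)=1-x^\delta.$$
If $\delta\le d/2$, then $\mathfrak p_{\delta/2}$ has degree $2\delta\le d$ and is non-zero on $BG$. If $\delta=d$, then $e$ restricts to a unit multiple of $x^{d/2}$.

If $p=2$ then $\delta=1\le d/2$. For $d=2$ take $G=\{\pm1\}$, on which $e$ is non-zero. For $d\ge3$ take the diagonal subgroup $(\mathbb Z/2)^2$ of $SO(3)$. On this group the third integral Stiefel–Whitney class is non-zero, since it reduces modulo $2$ to $xy(x+y)\in\mathbb F_2[x,y]$.

The tiling $T_0$ of Lemma 3.7 has traces in $k$ and a symmetry of order $p$. By Proposition 3.3 it does not split over $\mathbb Z_{(p)}$, which completes (1). If $\delta\le d/2$ or $\delta=d$, the tiling of Proposition 3.8 has traces in $k$, a free action on its hull, and a characteristic class of positive degree which is non-zero over $\mathbb Z_{(p)}$. By Proposition 3.3 it does not split either, which completes (2). ∎

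## 4 Conclusion

### 4.1 Summary

PE homology gives a spectral sequence for the integral cohomology of the rigid hull in every dimension, once the cohomology of the fibres $\Gamma_c\backslash SO(d)$ is admitted as coefficients. At an odd prime, exactly two things can prevent the hull from splitting: symmetric tilings, and the characteristic classes of a flat bundle. The trace field confines both to a finite set of primes, and Theorem 3.2 determines the primes at which they can occur.

### 4.2 Future Directions

At the exceptional primes, extension problems remain in (2.1), and for $d\ge4$ we have described only one differential. It would be useful to have PE cycles dual to the Pontryagin classes, as $\chi$ is dual to the Euler class. It would also be natural to adapt the method of [W2] for hierarchical tilings to the coefficients $\mathcal H^2$. Together with Theorem 2.4, this could bring three-dimensional substitution tilings with infinitely many orientations within reach of calculation.

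## References

[BDHS] M. Barge, B. Diamond, J. Hunton and L. Sadun, *Cohomology of substitution tiling spaces*, Ergodic Theory Dynam. Systems 30 (2010).

[B] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953).

[BtD] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups*, Springer, 1985.

[CR] J. H. Conway and C. Radin, *Quaquaversal tilings and rotations*, Invent. Math. 132 (1998).

[EM] B. Eckmann and G. Mislin, *Chern classes of group representations over a number field*, Compositio Math. 44 (1981), 41–65.

[G] A. Grothendieck, *Classes de Chern et représentations linéaires des groupes discrets*, in Dix exposés sur la cohomologie des schémas, North-Holland, 1968.

[HW] J. Hunton and J. J. Walton, *Aperiodicity, rotational tiling spaces and topological space groups*, Adv. Math. 388 (2021), 107855.

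[M] G. Mislin, *Profinite Chern classes for group representations*, Publ. Sec. Mat. Univ. Autònoma Barcelona 26 (1982), no. 3.

[ORS] N. Ormes, C. Radin and L. Sadun, *A homeomorphism invariant for substitution tiling spaces*, Geom. Dedicata 90 (2002).

[P] P. A. B. Pleasants, *Designer quasicrystals: cut-and-project sets with pre-assigned properties*, in Directions in Mathematical Quasicrystals, Amer. Math. Soc., 2000.

[W1] J. J. Walton, *Pattern-Equivariant Homology of Finite Local Complexity Patterns*, PhD thesis, University of Leicester, 2014, arXiv:1405.6134.

[W2] J. J. Walton, *Pattern-equivariant homology*, Algebr. Geom. Topol. 17 (2017), 1323–1373.

[W3] J. J. Walton, *Cohomology of rotational tiling spaces*, Bull. Lond. Math. Soc. 49 (2017), arXiv:1609.06606.

[Wi] S. Williams, *Toeplitz minimal flows which are not uniquely ergodic*, Z. Wahrsch. Verw. Gebiete 67 (1984).
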